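\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\B}{B^d}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rad}{\mathtt{r}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\gd}{\gamma^{(d)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{The number of facets of small cells\\ in a Poisson hyperplane tessellation}
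\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition the typical cell of a stationary Poisson hyperplane tessellation in $\R^d$ to have size less than $a$. For directional distributions with a bounded density, Bonnet showed that the probability of not seeing a simplex lies between multiples of $a$ and of $a\ln(1/a)$, and he conjectured that the second order is correct for the inradius. We prove the conjectured lower bound for every directional distribution. For densities in $L^{d/(d-1)}$, an exponent which cannot be lowered, we find an asymptotic equivalent for every size functional. For bounded densities we then treat each number $n$ of facets. We obtain the order of the probability of $n$ facets for every rotation invariant size functional, and for every size functional if the density is also bounded from below. For the inradius, the minimal width and all intrinsic volumes we obtain asymptotic equivalents. These exhibit phase transitions in $n$. For the volume in $\R^3$ the transition occurs at twelve facets.
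\end{abstract}

\section{Introduction}

The shape of large cells of a Poisson hyperplane tessellation is the subject of a problem of D.G.~Kendall, which has been solved in great generality, see \cite{HS07} and the notes to Section 10.4 of \cite{SW}. This paper concerns the other end of the scale.

Fix $d\ge2$ and write $H(u,t)=\{x\in\R^d:\langle x,u\rangle=t\}$. We consider a Poisson process $\eta$ of hyperplanes with intensity measure
\[
\gamma\mu(\cdot)=\gamma\int_{\S^{d-1}}\int_0^\infty\1(H(u,t)\in\cdot)\dd t\,\varphi(\mathrm du).
\]
Here $\gamma>0$, and the directional distribution $\varphi$ is an even probability measure which is not concentrated on a great subsphere. Let $Z$ be the typical cell and $f(Z)$ its number of facets. A \emph{size functional} is a continuous, translation invariant, increasing function $\Sigma\not\equiv0$ on convex bodies which is homogeneous of degree one. A functional of degree $k$ is replaced by its $k$-th root. Examples are the inradius $\rad$, the minimal width, and the roots $V_j^{1/j}$ of the intrinsic volumes. We ask two questions about the limit $a\to0$.
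\begin{enumerate}
\item[(Q1)] What is the exact asymptotic behaviour of $\P(f(Z)>d+1\mid\Sigma(Z)<a)$?
\item[(Q2)] For a given $n\ge d+2$, how small is $\P(f(Z)=n\mid\Sigma(Z)<a)$?
\end{enumerate}

Miles \cite{Miles95} argued heuristically that small cells of the isotropic line tessellation are triangles. Chenavier and Hemsley \cite{CH} proved this for the cells of least inradius in a large window. Beermann, Redenbach and Th\"ale \cite{BRT} studied small cells when all cells are parallelograms.

The closest work is that of Bonnet \cite{Bonnet}. He proved that $\P(f(Z)>d+1\mid\Sigma(Z)<a)\to0$ for absolutely continuous $\varphi$, and identified the limit shape. Schneider \cite{Schneider} extended this to typical $k$-faces and to all $\varphi$ which vanish on great subspheres, without rates. When $\varphi$ has a bounded density, Theorem 4.3 of \cite{Bonnet} states that
\begin{equation}\label{eq:bonnet}
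c\,\gamma a\le\P(f(Z)>d+1\mid\Sigma(Z)<a)\le C\gamma a\ln\frac1{\gamma a}\qquad(\gamma a<1/2),
\end{equation}
and Bonnet conjectured that the upper bound is sharp for $\Sigma=\rad$. His Lemma 3.2 also shows that $a^{d-n}\,\P(f(Z)=n,\Sigma(Z)<a)$ tends to a negative moment of the shape distribution, which may be infinite. This settles both questions when $\Sigma$ is comparable to the diameter. For other size functionals one has to control cells which are small because they are thin.

The following examples summarise our results.

\begin{ex}[general $\varphi$]
With no further assumption on $\varphi$, Theorem \ref{thm:lower} gives
\[
\P(f(Z)>d+1\mid\rad(Z)<a)\ge c\,\gamma a\ln\frac1{\gamma a}.
\]
This proves Bonnet's conjecture. Theorem \ref{thm:worst} finds, for each $V_j$ with $j\geq2$, the slowest speed among all $\varphi$ which produce simplices.
\end{ex}

\begin{ex}[density in $L^{d/(d-1)}$]
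Theorem \ref{thm:speed} answers (Q1) for every $\Sigma$. In the isotropic case it gives
\begin{equation}\label{eq:iso}
\P(f(Z)>d+1\mid\rad(Z)<a)\sim d(d-1)\left(\frac1{\pi^2}+\frac{\Gamma(\frac d2)^2}{4\pi\,\Gamma(\frac{d+1}2)^2}\right)\gamma a\ln\frac1{\gamma a}.
\end{equation}
In the plane the constant is $4/\pi^2$. By Theorem \ref{thm:sharp}, the upper bound in \eqref{eq:bonnet} can fail for densities in $L^p$ whenever $p<d/(d-1)$.
\end{ex}

\begin{ex}[bounded density]
Theorem \ref{thm:order} answers (Q2), up to constant factors, by an explicit integral of $\Sigma$ over ellipsoids. Theorem \ref{thm:exact} gives the equivalents in Table \ref{table}. For instance, for $d=3$ and $v\to0$,
\[
\P(V_3(Z)<v\mid f(Z)=n)\sim c_n
\begin{cases}
v^{(n-3)/3},&4\le n\le11,\\
v^3\ln(1/v),&n=12,\\
v^3,&n\ge13.
\end{cases}
\]
Thus the exponent $(n-3)/3$, which appears in the models that Ballani and Stoyan \cite{BS} fitted to simulations, gives the order of the lower tail only for $n\le11$.
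\end{ex}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\Sigma&\text{range of }n\ge d+2&\text{rate}\\ \hline\hline
\text{inradius or minimal width},\ d=2&\text{all }n&a^{n-3}\ln(1/a)\\ \hline
\text{inradius or minimal width},\ d\ge3&n=d+2&a\ln(1/a)\\
&n=d+3&a^2\ln^2(1/a)\\
&n\ge d+4&a^2\\ \hline
V_1\text{ or }V_2^{1/2}&\text{all }n&a^{n-d-1}\\ \hline
V_j^{1/j},\ 3\le j\le d&n-d<3j/(j-2)&a^{n-d-1}\\
&n-d=3j/(j-2)&a^{n-d-1}\ln(1/a)\\
&n-d>3j/(j-2)&a^{(2j+2)/(j-2)}\\ \hline
\end{array}
\]
\caption{For a bounded density, $\P(f(Z)=n\mid\Sigma(Z)<a)$ is asymptotic to a positive constant times the rate shown. The entry for $V_1$ is contained in \cite{Bonnet}.}
\label{table}
\end{table}

Section \ref{sec:prelim} collects known facts. Sections \ref{sec:general}, \ref{sec:ac} and \ref{sec:bounded} correspond to the three examples. The main tool of the last section is a formula for the joint distribution of the number of facets and of the aspect ratios of the cell, which remains informative when the cell degenerates.

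\section{Preliminaries}\label{sec:prelim}

The distribution of $\gamma Z$ does not depend on $\gamma$. \emph{From now on $\gamma=1$.} For general $\gamma$, replace $a$ by $\gamma a$. The letters $c,C$ denote positive constants which may depend on $d,n,\varphi,\Sigma$, and $\asymp$ means that a ratio lies between two such constants.

We write $o$ for the origin, $\B$ for the unit ball, $e_1,\dots,e_d$ for the standard basis, and $\sigma$, $\sigma_v$ for the spherical Lebesgue measures on $\S^{d-1}$ and $\S^{d-1}\cap v^\perp$. Densities of $\varphi$ refer to $\sigma$ and are called $g$. The support function of $K$ is $h(K,\cdot)$ and its polar body is $K^\circ$. The hyperplanes meeting a compact convex set $K$ have $\mu$-measure
\[
\Phi(K)=\int h(K,u)\,\varphi(\mathrm du)\asymp\diam K,
\]
and $\Phi(\B)=1$. Every size functional satisfies $\Sigma\ge\Sigma(\B)\,\rad>0$. By John's theorem, a suitable translate of a convex body $K$ lies between a centred ellipsoid and $d$ times that ellipsoid. If the semi-axes are $s_1\ge\dots\ge s_d$, then $\Phi(K)\asymp s_1$, $\rad(K)\asymp s_d$ and $V_j(K)\asymp s_1\cdots s_j$.

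The following facts are in Sections 10.3 and 10.4 of \cite{SW}. The cells have intensity
\begin{equation}\label{eq:gd}
\gd=\frac1{2^dd!}\int|\det(u_1,\dots,u_d)|\dd\varphi^d,
\end{equation}
and $\P(\rad(Z)<a)=1-e^{-a}$. By Campbell's theorem, the cell $Z_o$ containing $o$ satisfies, for measurable $G\geq0$,
\begin{equation}\label{eq:zero}
\E\, G(Z_o)=\gd\,\E\int_ZG(Z-x)\dd x.
\end{equation}
The Complementary Theorem, see \cite{BCR}, says that given $f(Z)=n$, the variable $\Phi(Z)$ is independent of $Z/\Phi(Z)$ and has density $t^{n-d-1}e^{-t}/(n-d-1)!$.

Let $\Delta_k$ denote the $k$-volume of the convex hull of $k+1$ points. Let $\Ps$ be the set of $u=(u_0,\dots,u_d)\in(\S^{d-1})^{d+1}$ with $o\in\inter\conv u$. For $u\in\Ps$ put
\[
T(u)=\{x:\langle x,u_i\rangle\le1\text{ for all }i\},\qquad
\tau(\mathrm du)=\frac{\Delta_d(u)}{(d+1)\gd}\,\varphi^{d+1}(\mathrm du).
\]
The halfspace bounded by $H$ which contains $o$ is $H^-$. The next result is \cite[Theorem 10.4.6]{SW} in the isotropic case. For the present form see \cite[(4.1)]{Bonnet} or \cite[Theorem 1]{Schneider}.

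\begin{thm}[Inball representation]\label{thm:inball}
Let $\varphi$ be absolutely continuous. Then $\tau$ is a probability measure. Let $u$ have law $\tau$, let $r$ be standard exponential, and let $u,r,\eta$ be independent. Put $T=T(u)$. Up to translation, $Z$ is distributed as the intersection of $rT$ with all $H^-$ such that $H\in\eta$ and $H\cap r\B=\emptyset$.
\end{thm}

We also need two results from integral geometry. Almost every $d$-tuple of unit vectors can be written uniquely as
\begin{equation}\label{eq:coord}
u_i=hv+\sqrt{1-h^2}\,u_i',\qquad h\in(0,1),\quad v\in\S^{d-1},\quad u_i'\in\S^{d-1}\cap v^\perp .
\end{equation}
A formula of Miles \cite[Theorem 4]{Miles71} reads
\begin{equation}\label{eq:miles}
\sigma^d(\mathrm du)=(d-1)!\,\Delta_{d-1}(u')(1-h^2)^{(d^2-2d-1)/2}\,\sigma_v^d(\mathrm du')\dd h\,\sigma(\mathrm dv).
\end{equation}
Finally, the spherical Radon transform $Rg(v)=\int g\dd\sigma_v$ is self-adjoint and satisfies
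\begin{equation}\label{eq:busemann}
\|Rg\|_d\le C\|g\|_{d/(d-1)}\qquad(g\ge0).
\end{equation}
This is Busemann's intersection inequality \cite{Busemann}, in its version for bounded Borel sets \cite{Gardner}, applied to the star set with radial function $g^{1/(d-1)}$. Unbounded $g$ are covered by truncation.

\section{General directional distribution}\label{sec:general}

\begin{thm}\label{thm:lower}
For every $\varphi$ and all $a<1/2$,
\[
\P(f(Z)>d+1\mid\rad(Z)<a)\ge c\,a\ln(1/a).
\]
\end{thm}

The proof rests on an exact formula. Let $U_0,\dots,U_d$ be independent with law $\varphi$, and put
\[
\delta_i=|\det(U_l:l\ne i)|,\qquad S=\delta_0+\dots+\delta_d .
\]
If all $\delta_i>0$, then exactly two of the $2^{d+1}$ tuples $u=(\pm U_0,\dots,\pm U_d)$ lie in $\Ps$. They are opposite, and by Cramer's rule they satisfy $\sum\delta_iu_i=o$ and $d!\,\Delta_d(u)=S$. In this case set $Y=\Phi(T(u))\ge1$, which is the same for both tuples. Otherwise set $Y=\infty$. The relation $\sum\delta_iu_i=o$ shows that $T(u)$ has width $S/\delta_0$ in direction $u_0$. Therefore
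\begin{equation}\label{eq:Y}
Y\ge cS/\delta_0\qquad\text{whenever }S>0.
\end{equation}

\begin{lem}
For every $\varphi$ and every translation invariant measurable $F\ge0$,
\begin{equation}\label{eq:simplex}
\E[F(Z);f(Z)=d+1]=\int_\Ps\int_0^\infty F(rT(u))e^{-r\Phi(T(u))}\dd r\,\tau(\mathrm du).
\end{equation}
Moreover,
\begin{equation}\label{eq:exact}
\P(f(Z)>d+1,\rad(Z)<a)=\frac1{\E S}\int_0^a\int_1^\infty re^{-rt}\,\E[S;Y>t]\dd t\dd r.
\end{equation}
\end{lem}

\begin{proof}
A simplex has $(d+1)!$ representations $\{x:\langle x,u_i\rangle\le t_i\text{ for all }i\}$ with $u\in\Ps$ and $t_i\in\R$. Apply the Mecke formula and substitute $t_i=\langle z,u_i\rangle+r$, where $z$ is the incentre and $r$ the inradius. The Jacobian is $d!\,\Delta_d(u)$, which gives \eqref{eq:simplex}.

By \eqref{eq:gd}, $\E S=(d+1)2^dd!\,\gd$. Averaging over signs in \eqref{eq:simplex} thus yields
\[
\P(f(Z)=d+1,\rad(Z)<a)=\frac1{\E S}\int_0^a\E[Se^{-rY}]\dd r.
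\]
Subtract this from $\int_0^ae^{-r}\dd r$ and use $e^{-r}-e^{-rY}=\int_1^Yre^{-rt}\dd t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose sets $W_1,\dots,W_d$ of positive $\varphi$-measure such that $|\det|\ge c$ on $W_1\times\dots\times W_d$. We use the pigeonhole argument known from the elementary bound in Heilbronn's triangle problem. Condition on $U_i\in W_i$ for $1\le i\le d-2$ and on $U_0\in W_d$. For $\eps\le1$, divide the plane orthogonal to $U_1,\dots,U_{d-2}$ into $\lceil2\pi/\eps\rceil$ equal sectors. By the Cauchy--Schwarz inequality, with probability at least $\varphi(W_{d-1})^2/\lceil2\pi/\eps\rceil$ the vectors $U_{d-1},U_d$ both lie in $W_{d-1}$ and project into the same sector. Then $\delta_0\le\eps$ and $S\ge\delta_d\ge c$.

By \eqref{eq:Y} it follows that $\E[S;Y>t]\ge c/t$ for $t\ge1$. So the inner integral in \eqref{eq:exact} is at least $cr\ln(1/r)$. Since $\P(\rad(Z)<a)\le a$, the theorem follows.
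\end{proof}

For the inradius the conditional probability need not tend to zero, by \cite[Theorem 5.1]{Bonnet}. For intrinsic volumes there is a universal speed.

\begin{thm}\label{thm:worst}
Assume that $\P(f(Z)=d+1)>0$ and let $2\le j\le d$. For $a<1/2$,
\[
\P\big(f(Z)>d+1\mid V_j(Z)^{1/j}<a\big)\le C
\begin{cases}
a\ln(1/a),&j=2,\\
a^{1/(j-1)},&j\ge3.
\end{cases}
\]
These orders are attained for a suitable $\varphi$.
\end{thm}

\begin{proof}
By \eqref{eq:simplex} and $V_j^{1/j}\ge c\,\rad$, the conditioning event has probability $\asymp a$. For $L\le1$, the substitution $t=Lt'$ in the Complementary Theorem gives
\[
\P(f(Z)=n,\rad(Z)<s,\Phi(Z)<L)\le eL^{n-d}\,\P(f(Z)=n,\rad(Z)<s/L).
\]
Summing over $n\ge d+2$, we get $\P(f(Z)>d+1,\rad(Z)<s,\Phi(Z)<L)\le eLs$. Recall that $V_j\ge c\,\Phi\,\rad^{j-1}$ and $\rad\le\Phi$. We distinguish the cases $\Phi(Z)<a$, $\Phi(Z)\ge1$, and $\Phi(Z)\in[L/2,L)$ with dyadic $L\in(a,1]$. This gives
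\[
\P(f(Z)>d+1,V_j(Z)<a^j)\le ea^2+Ca^{\frac j{j-1}}\Big(1+\sum_LL^{\frac{j-2}{j-1}}\Big),
\]
which proves the bound.

Now let $\varphi$ be uniform on the directions of $\pm e_i$, $\pm(e_1+\dots+e_{d-1})$ and $\pm(e_1+\dots+e_d)$. Then simplices occur. Let $\Delta$ be the standard simplex of $\R^{d-1}$. By the Mecke formula, $Z$ is a translate of $s\Delta\times[0,L]$ with density at least $c\dd s\dd L$ on $0<s<L<1$. These prisms have $d+2$ facets and $V_j\le CLs^{j-1}$. They contribute at least $c\int_a^1(a^j/L)^{1/(j-1)}\dd L$, which matches the upper bound.
\end{proof}

\section{Absolutely continuous directional distribution}\label{sec:ac}

\subsection{The exact speed of convergence}

Throughout this subsection $g\in L^p$ with $p=d/(d-1)$, and $T$ is the random simplex of Theorem \ref{thm:inball}. Cutting $T$ once defines a measure on polytopes with $d+2$ facets,
\[
\Lambda(\cdot)=\E\int\1(T\cap H^-\in\cdot)\,\1(H\cap\inter T\ne\emptyset,\ H\cap\B=\emptyset)\,\mu(\mathrm dH).
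\]
We set
\[
M(t)=\int\Sigma(P)^{-2}\,\1(\Phi(P)\le t)\,\Lambda(\mathrm dP).
\]
On tuples $\omega=(v,u_0,u_1',\dots,u_d')$ of unit vectors with $u_i'\perp v$, define
\[
N(\mathrm d\omega)=\frac{(d-1)!}{d\,\gd}\,\langle u_0,-v\rangle_+\,\Delta_{d-1}(u')^2\,\1(o\in\conv u')\prod_{i=1}^dg(u_i')\;\sigma_v^d(\mathrm du')\,\varphi(\mathrm du_0)\,\sigma(\mathrm dv).
\]
For $N$-almost all $\omega$, the set $Q=\{x\in v^\perp:\langle x,u_i'\rangle\le1\text{ for all }i\}$ is a $(d-1)$-simplex of inradius one. Put
\[
\psi(v)=\Phi([o,v]),\qquad\Sigma_\infty(\omega)=\sup_{L>0}\Sigma(Q+[o,Lv])\in[\Sigma(\B),\infty].
\]

\begin{thm}\label{thm:speed}
Let $g\in L^{d/(d-1)}$. For every size functional $\Sigma$, as $a\to0$,
\[
\P(f(Z)>d+1\mid\Sigma(Z)<a)\sim\P(f(Z)=d+2\mid\Sigma(Z)<a)\sim\frac{a\,M(1/a)}{2\,\E[\Sigma(T)^{-1}]},
\]
and
\[
\lim_{t\to\infty}\frac{M(t)}{\ln t}=\int\frac{\psi(v)}{\Sigma_\infty(\omega)^2}\,N(\mathrm d\omega)<\infty.
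\]
In particular, $\P(f(Z)>d+1\mid\rad(Z)<a)\sim\frac\kappa2\,a\ln(1/a)$ with $\kappa=\int\psi\dd N\in(0,\infty)$.
\end{thm}

We need two lemmas about long simplices. The idea of describing them through \eqref{eq:miles} comes from \cite[Lemma 4.2]{Bonnet}, where the first assertion of Lemma \ref{lem:long} is proved for bounded $g$.

\begin{lem}\label{lem:multi}
For $g_1,\dots,g_d\ge0$ and $\eps>0$,
\[
\int\1\big(\dist(o,\aff(u_1,\dots,u_d))\le\eps\big)\prod_ig_i(u_i)\,\sigma^d(\mathrm du)\le C\eps\prod_i\|g_i\|_p .
\]
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. If the indicator equals one, then $\max_i|\langle u_i,v\rangle|\le2\eps$ for all $v$ in a cap of radius $\eps$. So the integral is at most
\[
C\eps^{1-d}\int\prod_iG_i\dd\sigma,\qquad\text{where }G_i(v)=\int_{|\langle u,v\rangle|\le2\eps}g_i(u)\,\sigma(\mathrm du).
\]
Let $A_v$ be the cap of radius $5\eps$ around $v$. Then $R\1_{A_v}(u)\ge c\eps^{d-2}$ when $|\langle u,v\rangle|\le2\eps$. As $R$ is self-adjoint, $G_i(v)$ is at most $C\eps$ times the mean of $Rg_i$ over $A_v$. Jensen's inequality and \eqref{eq:busemann} give $\|G_i\|_d\le C\eps\|g_i\|_p$. H\"older's inequality finishes the proof.
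\end{proof}

Let $Lv$, with $|v|=1$, be the almost surely unique vertex of $T$ of largest norm. Call $u_0$ the normal of the opposite facet, and number the other normals at random. They have the form \eqref{eq:coord} with $h=1/L$. Thus $T=T_{\omega,h}$ is described by the random pair $(\omega,h)$.

\begin{lem}\label{lem:long}
We have $\P(L>t)\le C/t$, and $N$ is finite. For each $X>0$, the measure $t\,\P((\omega,th)\in\cdot)$ converges in total variation on $\{0<x<X\}$ to $N(\mathrm d\omega)\dd x$, as $t\to\infty$. For $N$-almost all $\omega$, the vertices of $T_{\omega,h}$ other than $v/h$ converge as $h\to0$.
\end{lem}

\begin{proof}
The first two claims follow from Lemma \ref{lem:multi} and from \eqref{eq:busemann}. By \eqref{eq:miles}, the measure $t\,\P((\omega,th)\in\cdot)$ has density $q_{x/t}(\omega)\prod_{i=1}^dg(u_i)$ with respect to $\sigma_v^d(\mathrm du')\varphi(\mathrm du_0)\sigma(\mathrm dv)\dd x$, where
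\[
q_h=\frac{(d-1)!}{\gd}(1-h^2)^{\frac{d^2-2d-1}2}\Delta_{d-1}(u')\,\Delta_d(u)\,\1(u\in\Ps,\ v/h\text{ is the farthest vertex}).
\]
Fix $\omega$ and let $h\to0$. Then $\Delta_d(u)\to|\langle u_0,v\rangle|\Delta_{d-1}(u')/d$. The condition $u\in\Ps$ says that $-u_0$ is interior to the cone generated by $hv+\sqrt{1-h^2}\conv u'$. For almost all $\omega$ this is eventually equivalent to $\langle u_0,v\rangle<0$ and $o\in\conv u'$. In that case the $d$ vertices on $H(u_0,1)$ converge, because $u_0$ and any $d-1$ of the $u_i'$ are linearly independent. So $v/h$ is eventually the farthest vertex.

If $g$ is replaced in the product by a continuous function $\tilde g$, the densities therefore converge boundedly, hence in $L^1$, to the corresponding density of $N(\mathrm d\omega)\dd x$. Change one factor at a time. By Lemma \ref{lem:multi} before the limit, and by \eqref{eq:busemann} and H\"older's inequality in the limit, the replacement causes an $L^1$ error of at most $CX\|g-\tilde g\|_p(\|g\|_p+\|\tilde g\|_p)^{d-1}$, uniformly in $t$. This can be made arbitrarily small.
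\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
\emph{Step 1: $\P(f(Z)\ge d+3,\Sigma(Z)<a)=o(a^2)$.}
Since $\Sigma\ge c\,\rad$, it is enough to show that $\P(f(Z)\ge d+3\mid r)=o(r)$ in Theorem \ref{thm:inball}. Fix $\delta>0$. The number of hyperplanes meeting $rT$ is Poisson with mean at most $rL$. So the event $\{L\le\delta/r\}$ contributes at most $r^2\,\E[L^2;L\le\delta/r]\le C\delta r$.

On the complement, $x=h/r<1/\delta$. For fixed $x$ and $N$-almost all $\omega$, the simplex $rT_{\omega,rx}$ tends to the segment $[o,v/x]$. Almost surely the hyperplanes of $\eta$ which meet this segment cross it at finitely many distinct points. For small $r$ only the first of them can give a facet. Lemma \ref{lem:long} with $t=1/r$ and bounded convergence show that $\{L>\delta/r\}$ contributes $o(r)$. Now let $\delta\to0$.

\emph{Step 2: cells with $d+2$ facets.}
Theorem \ref{thm:inball} and the Mecke formula give
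\begin{equation}\label{eq:d+2}
\P(f(Z)=d+2,\Sigma(Z)<a)=\int\int_0^{a/\Sigma(P)}re^{-r\Phi(P)}\dd r\,\Lambda(\mathrm dP).
\end{equation}
If $H$ meets $T$ and $t<\Phi(T\cap H^-)\le et$, then $L>t$ and $\dist(o,H)\le Ct$. Hence
\begin{equation}\label{eq:dyadic}
\Lambda(t<\Phi\le et)\le Ct\,\P(L>t)\le C\qquad(t\ge1).
\end{equation}
If $\Phi(P)\le1/a$, the inner integral in \eqref{eq:d+2} is $a^2/(2\Sigma(P)^2)+O(a^3\Phi(P))$. Otherwise it is at most $\Phi(P)^{-2}$. By \eqref{eq:dyadic}, the probability \eqref{eq:d+2} equals $\frac12a^2M(1/a)+O(a^2)$. So it is equivalent to $\frac12a^2M(1/a)$ if $M$ is unbounded. If $M$ is bounded, the same follows from \eqref{eq:d+2} by dominated convergence.

Note that $0<c\le M(t)\le C\ln t$ for large $t$. Together with \eqref{eq:simplex} and Step 1, this gives $\P(\Sigma(Z)<a)\sim a\,\E[\Sigma(T)^{-1}]$ and the first assertion.

\emph{Step 3: growth of $M$.}
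Replacing $H$ by $tH$, we get $M(et)-M(t)=t\,\E\, G_t(\omega,th)$, where
\[
G_t(\omega,x)=\int\Sigma(P)^{-2}\,\1(t<\Phi(P)\le et)\,\1(tH\cap\inter T\ne\emptyset,\ tH\cap\B=\emptyset)\,\mu(\mathrm dH)
\]
with $T=T_{\omega,x/t}$ and $P=T\cap tH^-$. The integrand is bounded, and it vanishes unless $x<1$ and $\dist(o,H)\le C$.

Fix $\omega,x,H$ and let $t\to\infty$. If $H$ misses $[o,v/x]$, the integrand eventually vanishes. If $H$ crosses this segment at an inner point $\ell v$, then $\Phi(P)/t\to\ell\psi(v)$. Moreover $\Sigma(P)\to\Sigma_\infty(\omega)$. Indeed, $\langle\cdot,v\rangle$ stays bounded from below on $T$, so $P\subset(1+o(1))Q+\R v$. Conversely, for any $\eps,L'>0$, the polytope $P$ eventually contains a translate of $(1-\eps)Q+[o,L'v]$.

Under $\mu$ the parameter $\ell$ has intensity $\psi(v)\dd\ell$, and $\psi\le1$. By Lemma \ref{lem:long},
\[
M(et)-M(t)\to\int\Sigma_\infty^{-2}\int_{1/\psi}^{e/\psi}\int_0^{1/\ell}\dd x\;\psi\dd\ell\dd N=\int\psi\,\Sigma_\infty^{-2}\dd N.
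\]
This implies the limit of $M(t)/\ln t$. For $\Sigma=\rad$ we have $\Sigma(T)=\Sigma_\infty=1$, and $\kappa>0$ by Theorem \ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:iso}]
Let $k=d-1$. Let $b_i=\Gamma(\frac i2)/(\sqrt\pi\,\Gamma(\frac{i+1}2))$ be the mean absolute value of a coordinate on $\S^{i-1}$. In the isotropic case
\[
\psi=\int\langle u_0,-v\rangle_+\,\varphi(\mathrm du_0)=\frac{b_d}2,\qquad Rg=\frac{kb_d}2,\qquad\gd=\frac{b_d^d}{2^dd!\,b_1\cdots b_d}.
\]
Take $d$ independent uniform unit vectors in $\R^k$, and let $\delta_i'$ be the absolute values of their $k\times k$ minors. Writing a determinant as base times height gives $\E\,\delta_1'^2=k!/k^k$ and $\E\,\delta_1'\delta_2'=b_k^2\,k!/k^{k-1}$. Averaging over signs as in Section \ref{sec:general},
\[
\E[\Delta_k(u')^2;o\in\conv u']=\frac{\E(\sum_i\delta_i')^2}{2^kk!^2}=\frac{d(1+k^2b_k^2)}{2^kk!\,k^k}.
\]
Insert these values in $\kappa$, and use $\sigma(\S^{d-1})b_1\cdots b_d=2^d/k!$ and $kb_kb_d=2/\pi$. The result is $\kappa=\frac12d(d-1)(b_d^2+4/\pi^2)$.
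\end{proof}

\subsection{The integrability exponent is optimal}

\begin{thm}\label{thm:sharp}
For each $1\le p<d/(d-1)$ there are a density $g\in L^p$ and $\theta<1$ such that $\P(f(Z)>d+1\mid\rad(Z)<a)\ge ca^\theta$ for $a<1/2$. If $d=2$, this conditional probability is $O(a\ln(1/a))$ if and only if $\varphi$ has a density in $L^2$.
\end{thm}

\begin{proof}
Take $g(u)=c|\langle u,e_d\rangle|^{-\alpha}$ with $(d-1)/d<\alpha<1/p$, and put $\theta=d(1-\alpha)$. Consider the event that $U_0$ is near $e_d$, that $U_i$ is near $e_i$ for $1\le i<d$, and that $|\langle U_i,e_d\rangle|\le\eps$ for $1\le i\le d$. It has probability at least $c\eps^\theta$, and on it $S\ge c$ and $\delta_0\le d\eps$. By \eqref{eq:Y}, $\E[S;Y>t]\ge ct^{-\theta}$, and \eqref{eq:exact} gives the first claim.

Let $d=2$. Sufficiency is part of Theorem \ref{thm:speed}. If $\eps^{-1}\P(|U_1-U_2|\le\eps)$ is bounded along a sequence $\eps\to0$, then the averages of $\varphi$ over arcs of length $\eps$ are bounded in $L^2$ along this sequence, so $\varphi$ has an $L^2$ density. If there is no such density, the ratio therefore tends to infinity. Given $U_1$, we have $\delta_2\ge c$ with probability at least $c$. So \eqref{eq:Y} gives $t\,\E[S;Y>t]\to\infty$, and \eqref{eq:exact} shows that the conditional probability is not $O(a\ln(1/a))$.
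\end{proof}

\section{Directional distribution with a bounded density}\label{sec:bounded}

In this section $g$ is bounded, $n\ge d+2$ and $m=n-d$. For $\rho\in[0,1]^{d-1}$ put
\[
s_1=1,\qquad s_i=\rho_1\cdots\rho_{i-1},\qquad D_\rho=\operatorname{diag}(s_1,\dots,s_d).
\]
Thus the $\rho_i$ are the ratios of consecutive semi-axes of $D_\rho\B$. Let $\mathrm dO$ be the Haar probability measure on the orthogonal group, and define
\[
\lambda_m(\mathrm d\rho)=\rho_1^{m-1}\rho_2^2\rho_3^3\cdots\rho_{d-1}^{d-1}\dd\rho,\qquad
I_m(a)=\iint\left(\frac a{a+\Sigma(OD_\rho\B)}\right)^m\lambda_m(\mathrm d\rho)\dd O.
\]
For $d=2$ this means $\lambda_m(\mathrm d\rho)=\rho_1^{m-1}\dd\rho_1$.

\begin{thm}\label{thm:order}
Let $g$ be bounded. Assume that $\Sigma$ is rotation invariant or that $g$ is bounded away from zero. Then, for $a<1$,
\[
\P(f(Z)=n\mid\Sigma(Z)<a)\asymp\P(f(Z)\ge n\mid\Sigma(Z)<a)\asymp I_m(a)/a.
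\]
\end{thm}

\begin{thm}\label{thm:exact}
Let $g$ be bounded, and let $\Sigma$ be the inradius, the minimal width or $V_j^{1/j}$. After division by the rate in Table \ref{table}, each of $\P(f(Z)=n\mid\Sigma(Z)<a)$ and $\P(f(Z)\ge n\mid\Sigma(Z)<a)$ tends to a limit in $(0,\infty)$, as $a\to0$.
\end{thm}

\subsection{The distribution of the aspect ratios}

We first separate a cell into an ellipsoid and a well-rounded body, by means of the usual cut-off function of a proper group action. The set
\[
\Kc_b=\{K:b^{-1}\B\subset K\subset b\B\}
\]
of convex bodies is compact and closed under polarity. Fix $b\ge2d$ so large that the bipyramid
\[
\Pi=\conv\{\pm e_1,\ e_2,\dots,e_d,\ -(e_2+\dots+e_d)\}
\]
is interior to $\Kc_{b/2}$. Let $\mathrm dA$ be Haar measure on $GL(d)$, and put
\[
\chi_0(K)=\Big(\min_{|u|=1}h(K,u)-b^{-1}\Big)_+\Big(b-\max_{|u|=1}h(K,u)\Big)_+,\qquad
\bar\chi(K)=\iint\chi_0(A^{-1}K-x)\dd x\dd A.
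\]
The last integrand has compact support, locally uniformly in $K$. So $\bar\chi$ is finite and continuous. It is affine invariant, and positive by John's theorem. Hence $\chi=\chi_0/\bar\chi$ is continuous, invariant under orthogonal maps, zero outside $\Kc_b$ and positive on $\Kc_{b/2}$. It satisfies $\iint\chi(A^{-1}K-x)\dd x\dd A=1$ for every convex body $K$. By \eqref{eq:zero}, for translation invariant $F\ge0$,
\begin{equation}\label{eq:unfold}
\E\, F(Z)=\frac1{\gd}\int\E[F(Z_o)\chi(A^{-1}Z_o)]\,\frac{\mathrm dA}{|\det A|}.
\end{equation}

Write $A=tOD_\rho O'$ with $t>0$ and orthogonal $O,O'$. The Jacobian of the singular value decomposition gives, for a suitable normalisation of $\mathrm dA$,
\begin{equation}\label{eq:haar}
\frac{\mathrm dA}{|\det A|}=t^{-d}J(\rho)\prod_{i=1}^ds_i^{d-2i}\;\frac{\mathrm dt}t\prod_{i=1}^{d-1}\frac{\mathrm d\rho_i}{\rho_i}\dd O\dd O',\qquad
J(\rho)=\prod_{i<j}\Big(1-\frac{s_j^2}{s_i^2}\Big).
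\end{equation}
The function $J$ is a polynomial in $\rho$, positive on $[0,1)^{d-1}$. Put
\[
w_j=\frac{s_j^{j+1}}{s_1\cdots s_j},\qquad w(\rho)=\rho_1^{m-2}\,w_d\prod_{j=1}^dw_j .
\]
Since $\prod_jw_j=\prod_is_i^{2i-d}$ and $w_d=\prod_i\rho_i^{i+1}$, we have
\begin{equation}\label{eq:weights}
w(\rho)\prod_is_i^{d-2i}\prod_i\frac{\mathrm d\rho_i}{\rho_i}=\lambda_m(\mathrm d\rho).
\end{equation}

Next we use the standard duality between zero cells and convex hulls, see for instance \cite{KTZ}. The points $u/t$, for $H(u,t)\in\eta$, form a Poisson process with intensity $g(x/|x|)|x|^{-d-1}\dd x$, whose convex hull is $Z_o^\circ$. For $\rho\in(0,1]^{d-1}$ and $x^1,\dots,x^n\in\R^d$ put
\[
y^i=D_\rho x^i,\qquad\theta_i=x^i/|x^i|,\qquad K=\conv(y^1,\dots,y^n)^\circ .
\]
Define a measure $\nu_\rho$ on $\Kc_b\times(\S^{d-1})^n$ by
\begin{equation}\label{eq:nu}
\int G\dd\nu_\rho=\frac1{n!\,w(\rho)}\int G(K,\theta)\,\chi(K)\,\1(y^1,\dots,y^n\text{ in convex position})\prod_{i=1}^n\frac{\mathrm dx^i}{|x^i|^{d+1}},
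\end{equation}
where $\chi(K)=0$ for unbounded $K$. This measure does not depend on $\varphi$. Apply the Mecke formula in \eqref{eq:unfold}, writing the vertices of $Z_o^\circ$ as $Ox^i/t$. Then $Z_o=tOD_\rho K$, and the substitution produces the factor $t^n$. With \eqref{eq:haar} and \eqref{eq:weights} we obtain
\begin{equation}\label{eq:main}
\begin{split}
\E[F(Z);f(Z)=n]=\frac1{\gd}\int_0^\infty\!\!\iiint&F(tOD_\rho K)\,e^{-t\Phi(OD_\rho K)}\prod_{i=1}^ng(O\theta_i)\\
&\times\mathrm dO\;\nu_\rho(\mathrm dK,\mathrm d\theta)\,J(\rho)\,\lambda_m(\mathrm d\rho)\,t^{m-1}\dd t.
\end{split}
\end{equation}
The key point is that $w(\rho)$ is exactly the right normalisation, however the ellipsoid degenerates.

\begin{lem}\label{lem:key}
The measures $\nu_\rho$ extend to a weakly continuous family of finite measures indexed by the closed cube $[0,1]^{d-1}$. Their total masses are bounded away from zero.
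\end{lem}

\begin{proof}
Subscripts of points denote coordinates, and $\pi_jy=(y_j,\dots,y_d)$.

\emph{Step 1: labelling the vertices.}
Let $K^\circ\in\Kc_b$ be a polytope with at least $n$ vertices. We successively choose $d$ \emph{principal} vertices, of \emph{types} $d,d,d-1,\dots,2$. A vertex of type $j$ maximises $|\pi_jy|$ among those not yet chosen. At that stage at most $d-j+1$ vertices have been chosen. Their images under $\pi_j$ lie in a closed halfspace of $\R^{d-j+1}$ with $o$ on its boundary. Since $\pi_jK^\circ$ contains the centred ball of radius $1/b$, the new vertex satisfies
\begin{equation}\label{eq:adm1}
|y|\le b,\qquad|\pi_jy|\ge1/b .
\end{equation}
Take any $m$ further vertices and give them type $1$. They satisfy \eqref{eq:adm1} with $j=1$. Split them into two \emph{groups} according to the sign of $y_1$. In each nonempty group, the vertex $y^*$ minimising $|\pi_2y|$ is the \emph{leader}, and the others are its \emph{followers}.

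The function $h(K,\cdot)$ is $b$-Lipschitz and equals $1$ at the vertices of $K^\circ$. So $\big||y_1|\,h(K,\pm e_1)-1\big|\le b|\pi_2y|$, where $\pm$ is the sign of $y_1$. As $h(K,\pm e_1)\ge1/b$, every follower satisfies
\begin{equation}\label{eq:adm2}
|y_1-y_1^*|\le2b^2|\pi_2y| .
\end{equation}
We call an $n$-tuple with such labels \emph{admissible} if it satisfies \eqref{eq:adm1} and \eqref{eq:adm2}.

\emph{Step 2: new variables.}
For a point of type $j$, define $z$ and $\xi=s_jx$ by
\[
y_i=z_i\min(1,s_i/s_j),\qquad\xi_i=z_i\min(1,s_j/s_i).
\]
Then $x/|x|=\xi/|\xi|$ and $|x|^{-d-1}\dd x=w_j|\xi|^{-d-1}\dd z$. For a follower we also substitute $z_1=z_1^*+\rho_1\zeta$, where $z^*$ belongs to its leader. In the new variables all $y$ and $\xi$ are polynomials in $\rho$. Since $w_1=1$, the substitutions produce the factor $w(\rho)$ if there are two leaders, and $\rho_1w(\rho)$ if there is one.

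On admissible tuples, $\prod|\xi|^{-d-1}$ has an integrable majorant which does not depend on $\rho$. Indeed, for a principal point or a leader, of type $j$, we have $|z_i|\le b$ for $i<j$, and $|\xi|\ge|\pi_jz|\ge1/b$. For a follower we have $|\xi|\ge\max(1/b,|\pi_2z|)$. Also $|\pi_2y|\le\rho_1|\pi_2z|$, so \eqref{eq:adm2} gives $|\zeta|\le2b^2|\pi_2z|$. It remains to note that
\[
\int_{\R^{d-j+1}}\1(|z'|\ge1/b)\frac{\mathrm dz'}{|z'|^{d+1}}<\infty,\qquad
\int_{\R^{d-1}}\frac{|z'|\dd z'}{\max(1/b,|z'|)^{d+1}}<\infty .
\]
In particular,
\begin{equation}\label{eq:admissible}
\int\1\big((y^1,\dots,y^n)\text{ is admissible for some labels}\big)\prod_i\frac{\mathrm dx^i}{|x^i|^{d+1}}\le Cw(\rho).
\end{equation}

\emph{Step 3: continuity.}
By symmetry it suffices to consider continuous $G$ which are symmetric in $\theta_1,\dots,\theta_n$. The labelling of Step 1 is almost everywhere unique, up to the order of the followers. So \eqref{eq:nu} is a sum over the group sizes $m_++m_-=m$ of the terms
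\[
\frac{\rho_1^{\1(m_+m_-=0)}}{(m_+-1)_+!\,(m_--1)_+!}\int G(K,\theta)\,\chi(K)\,\1_{\rm lab}\,\1_{\rm conv}\prod|\xi|^{-d-1}.
\]
The integral is over the new variables, $\1_{\rm lab}$ indicates that the labels agree with Step 1, and $\1_{\rm conv}$ indicates convex position. Let $\rho\to\rho^0\in[0,1]^{d-1}$. By Step 2 and dominated convergence, it is enough to show that the integrand has a limit almost everywhere. Indeed, a function on a dense subset of the cube which has a limit at every point extends continuously.

The factor $G\chi\prod|\xi|^{-d-1}$ converges almost everywhere. Its limit is zero unless $o$ is interior to the convex hull of the limit points, which we now assume. The indicator $\1_{\rm lab}$ involves comparisons of $|\pi_jy|$ for a principal point of type $j$ and a later point, the signs of $y_1$ for points of type $1$, and comparisons of $|\pi_2y|/\rho_1=|(z_2,\rho_2z_3,\dots)|$ within a group. All these quantities are continuous in $\rho$, and at $\rho^0$ ties occur only on a null set. So $\1_{\rm lab}$ is eventually constant.

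For $\1_{\rm conv}$ we use the following remark. If a convex set has $o$ in its interior, then its boundary meets each ray from $o$ at most once, and hence is a null set in every nonzero linear subspace. Now each limit point is the image of its $z$ under a linear map onto such a subspace.

Suppose first that $\rho_1^0>0$. Then the change from $z_1$ to $\zeta$ is nonsingular. By the remark and Fubini's theorem, almost everywhere each limit point is either interior to or outside the convex hull of the others. Both properties are stable, so $\1_{\rm conv}$ is eventually constant.

Suppose now that $\rho_1^0=0$. Then each follower has the same limit as its leader, and this limit is a multiple of $e_1$. Apply the preceding argument to the principal points and the leaders only. If one of their limits is interior to the convex hull of the others, then $\1_{\rm conv}=0$ eventually. Otherwise these limits are distinct vertices of the limit polytope. Then the principal points, and any leader without followers, are eventually vertices.

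It remains to consider a group with at least two points. Let $\mathcal C$ be the tangent cone of the limit polytope at the limit of the leader, moved to $o$. It is pointed, and it contains $e_1$ or $-e_1$ in its interior. Apply the map $y\mapsto(y-y^*)/\rho_1$. The points of the group converge to points $q^l$. The leader gives $o$, and a follower gives
\[
(\zeta,\ z_2-z_2^*,\ \rho_2^0(z_3-z_3^*),\dots).
\]
All other points go to infinity in directions which generate $\mathcal C$. As $\mathcal C$ is pointed, their weights in a bounded convex combination are $O(\rho_1)$. Hence the rescaled convex hull of all points except the $l$-th point of the group converges, on bounded sets, to
\[
\mathcal C_l=\conv\{q^i:i\ne l\}+\mathcal C .
\]
So the $l$-th point is eventually a vertex if $q^l\notin\mathcal C_l$, and eventually not a vertex if $q^l\in\inter\mathcal C_l$. Each line parallel to $e_1$ meets $\partial\mathcal C_l$ at most once. We can move $q^l$ relative to $\mathcal C_l$ along such a line by shifting its $\zeta$ or, for the leader, by shifting all $\zeta$ of the group together. By Fubini's theorem, $q^l\in\partial\mathcal C_l$ only on a null set. This proves the continuity.

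\emph{Step 4: lower bound.}
We restrict \eqref{eq:nu} to a fixed open set in the variables of Step 2, without imposing $\1_{\rm lab}$. Choose a small $\eps>0$, and then $\delta$ much smaller than $\eps^2$. Take the principal points with $z$ within $\delta$ of $-(e_2+\dots+e_d),e_d,e_{d-1},\dots,e_2$, in this order, and two leaders with $z$ within $\delta$ of $\pm e_1$. In each case $z\mapsto y$ is a contraction fixing the given centre, so $y$ is also within $\delta$ of it. Give the leader near $e_1$ the number $0$, and give it followers $l=1,\dots,m-2$ with $(\zeta,z_2,\dots,z_d)$ within $\delta$ of $(-l^2\eps^2,l\eps,0,\dots,0)$.

The convex hull is close to $\Pi$, so $\chi\ge c$, and all points outside this group are vertices. At the $i$-th point of the group, the linear form $y_1+2l\eps y_2$ equals
\[
z_1^*+\rho_1\big(l^2\eps^2-(i-l)^2\eps^2+O(\delta)\big).
\]
This is close to $1$, while the form is less than $1/2$ at all other points. So the $l$-th point is its unique maximiser, and is a vertex. Finally, all $|\xi|$ are bounded on our set. Hence the mass of $\nu_\rho$ is at least $c$, uniformly in $\rho$.
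\end{proof}

\subsection{Proofs of the theorems}

The map $\theta\mapsto(O\mapsto g(O\theta))$ is continuous from $\S^{d-1}$ to $L^1(\mathrm dO)$, and $g$ is bounded. Therefore
\[
W(t,\rho,K,\theta)=\int e^{-t\Phi(OD_\rho K)}\prod_{i=1}^ng(O\theta_i)\dd O
\]
is continuous on $[0,\infty)\times[0,1]^{d-1}\times\Kc_b\times(\S^{d-1})^n$. Since $s_1=1$, we have $\Phi(OD_\rho K)\asymp1$ and $W\le Ce^{-ct}$.

\begin{proof}[Proof of Theorem \ref{thm:order}]
By \eqref{eq:simplex} and $\Sigma\ge c\,\rad$, we have $\P(\Sigma(Z)<a)\asymp a$. For the upper bounds we prove the stronger estimate
\begin{equation}\label{eq:moment}
\E\left[\binom{f(Z)-d}m;\ \Sigma(Z)<a\right]\le CI_m(a).
\end{equation}
We use \eqref{eq:unfold}. If $\chi(A^{-1}Z_o)>0$, then $Z_o\supset b^{-1}tOD_\rho\B$. So no hyperplane meets the interior of this ellipsoid, and $\Sigma(Z_o)<a$ forces $t\,\Sigma(OD_\rho\B)<ba$. By Step 1 above, the binomial coefficient is at most the number of admissible $n$-tuples in the transformed Poisson process. The Mecke formula and \eqref{eq:admissible} bound the expectation in \eqref{eq:unfold} by
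\[
C\,t^nw(\rho)\,e^{-ct}\,\1(t\,\Sigma(OD_\rho\B)<ba).
\]
Now \eqref{eq:moment} follows from \eqref{eq:haar}, \eqref{eq:weights} and $\int_0^xt^{m-1}e^{-ct}\dd t\asymp(x/(1+x))^m$.

For the lower bound, \eqref{eq:main} and $K\subset b\B$ give
\[
\P(f(Z)=n,\Sigma(Z)<a)\ge c\iiint\left(\frac a{a+\Sigma(OD_\rho\B)}\right)^m\prod_ig(O\theta_i)\dd O\dd\nu_\rho\,J(\rho)\,\lambda_m(\mathrm d\rho).
\]
Suppose that $g\ge c$. Lemma \ref{lem:key} allows us to remove $g$ and $\nu_\rho$. To remove $J$, restrict to $\rho\in(0,\frac12)^{d-1}$, rescale, and use $D_{\rho/2}\B\subset D_\rho\B$. This gives the lower bound $cI_m(a)$.

Suppose instead that $\Sigma$ is rotation invariant. If $\sigma(g=0)<\sigma(\S^{d-1})/n$, then $\int\prod_ig(O\theta_i)\dd O$ is positive for every $\theta$, by a union bound. Being continuous, it is bounded from below, and we conclude as before.

The general case reduces to this one by a linear map $A_0$. Let $e$ be a Lebesgue density point of the even set $\{g>0\}$. Let $A_0$ fix $e$ and contract $e^\perp$ by a large factor. On normal directions, seen in the central projection onto the tangent plane at $e$, this acts as a large dilation. So the stationary process $A_0\eta$ has a bounded directional density whose zero set is as small as we wish. Its typical cell is $A_0Z$, up to translation. By John's theorem and rotation invariance, $\Sigma(A_0K)\asymp\Sigma(K)$ for all $K$. Since $I_m(ca)\asymp I_m(a)$, the lower bound for $A_0\eta$ implies the one for $\eta$.
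\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Step 1: the size functionals.}
We claim that
\begin{equation}\label{eq:monomial}
\Sigma(D_\rho K)=\rho_1^{\alpha_1}\cdots\rho_{d-1}^{\alpha_{d-1}}\,\widetilde\Sigma(\rho,K),
\end{equation}
with $\widetilde\Sigma$ continuous and positive on $[0,1]^{d-1}\times\Kc_b$. Here $\alpha_i=1$ for the inradius and the minimal width, and $\alpha_i=(j-i)_+/j$ for $V_j^{1/j}$. Comparison with $D_\rho\B$ gives $\widetilde\Sigma\asymp1$, so only the continuous extension is in question.

For the inradius, $1/\widetilde\Sigma$ is the least $\lambda$ such that a translate of $\lambda K$ contains $s_dD_\rho^{-1}\B$. This is a continuous function of the two sets, and the matrix $s_dD_\rho^{-1}$ is polynomial in $\rho$. The minimal width of a body is the inradius of its difference body, so the same argument applies.

By Kubota's formula, $V_j(K)=c\,\E\operatorname{vol}_j(\Gamma K)$, where $\Gamma$ is a standard Gaussian $j\times d$ matrix. Split $\Gamma=(\Gamma_1,\Gamma_2)$ and $D_\rho=\operatorname{diag}(D_1,D_2)$ after $j$ columns. Then
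\[
\frac{\operatorname{vol}_j(\Gamma D_\rho K)}{s_1\cdots s_j}=|\det\Gamma_1|\operatorname{vol}_j\big((\mathrm{Id},\,D_1^{-1}\Gamma_1^{-1}\Gamma_2D_2)K\big)\le C\|\Gamma\|^j .
\]
The matrix in the middle is polynomial in $\rho$, and dominated convergence proves \eqref{eq:monomial}.

\emph{Step 2: a monomial integral.}
Put $x=(x_0,\dots,x_{d-1})=(t,\rho)$, $\alpha_0=1$, and
\[
\beta_0=\beta_1=m,\qquad\beta_i=i+1\quad(2\le i\le d-1).
\]
We use multi-index notation and write $\mathrm dx/x=\prod\mathrm dx_i/x_i$. Let $\vartheta\ge0$ be continuous with compact support in $[0,\infty)$. By \eqref{eq:main},
\begin{equation}\label{eq:laplace}
\E[\vartheta(\Sigma(Z)/a);f(Z)=n]=\int\Psi(x,x^\alpha/a)\,x^\beta\,\frac{\mathrm dx}x,\qquad
\Psi(x,\lambda)=\frac{J(\rho)}{\gd}\int\vartheta(\lambda\widetilde\Sigma)\,W\dd\nu_\rho .
\end{equation}
By Lemma \ref{lem:key}, $\Psi$ is continuous up to the boundary, and $\Psi\le Ce^{-ct}\1(\lambda\le C)$. Integrals of this kind are classical, compare \cite[Chapter 7]{AGV}. We give the argument since $\Psi$ is only continuous.

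Let $q=\min\{\beta_i/\alpha_i:\alpha_i>0\}$, let $\Ic$ be the set of minimising indices, and let $\ell=|\Ic|$. Write $x=(x',x'')$, where $x'$ collects the coordinates in $\Ic$. For $i\in\Ic$ substitute $v_i=-\alpha_i\ln x_i$, and take $\lambda=x^\alpha/a$ in place of one of the $v_i$. Then \eqref{eq:laplace} becomes
\[
\frac{a^q}{\prod_{i\in\Ic}\alpha_i}\iint\bigg(\int_{\sum v_i=y}\Psi(x,\lambda)\dd v\bigg)\lambda^q\,(x'')^{\beta-q\alpha}\,\frac{\mathrm d\lambda}\lambda\frac{\mathrm dx''}{x''},\qquad y=\ln\frac{(x'')^\alpha}{a\lambda}.
\]
The inner integral runs over $\ell-1$ free coordinates, with $v_i\ge0$ for $i\ne0$.

For $y>0$, the part where all $v_i\ge0$ has volume $y^{\ell-1}/(\ell-1)!$. As $y\to\infty$, the point $x'$ lies in any given neighbourhood of $0$ on all but a vanishing proportion of this part. If $0\in\Ic$ and $\ell\ge2$, the factor $e^{-ct}$ bounds the contribution of $v_0<0$ by $C(1+y_+)^{\ell-2}$. So the inner integral, divided by $\ln^{\ell-1}(1/a)$, tends to $\Psi((0,x''),\lambda)/(\ell-1)!$. For $a<1/2$ this quotient is at most
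\[
C(1+|\ln\lambda|)^{\ell-1}\1(\lambda\le C),
\]
with an additional factor $e^{-ct}$ if $0\notin\Ic$. As $\beta_i>q\alpha_i$ for $i\notin\Ic$, dominated convergence applies. It shows that \eqref{eq:laplace}, divided by $\eps_n(a)=a^q\ln^{\ell-1}(1/a)$, tends to $c_n\int_0^\infty\vartheta(\lambda)\,q\lambda^{q-1}\dd\lambda$, where
\[
c_n=\frac1{q\,(\ell-1)!\,\gd\prod_{i\in\Ic}\alpha_i}\int\left[J(\rho)\int\widetilde\Sigma^{-q}\,W\dd\nu_\rho\right]_{x'=0}(x'')^{\beta-q\alpha}\,\frac{\mathrm dx''}{x''}<\infty .
\]
Approximating $\1_{[0,1)}$ from above and below by functions $\vartheta$, we find
\[
\P(f(Z)=n,\Sigma(Z)<a)/\eps_n(a)\to c_n .
\]
In the isotropic case $W>0$, so $c_n>0$ by Lemma \ref{lem:key}. Theorem \ref{thm:order} then shows that $I_m(a)\asymp\eps_n(a)$ for small $a$, and hence that $c_n>0$ for every bounded $g$.

\emph{Step 3: the exponents.}
For the inradius and the minimal width, the ratios $\beta_i/\alpha_i$ are $m,m$, followed by $3,4,\dots,d$ if $d\ge3$. For $V_j^{1/j}$ they are the first $j$ terms of
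\[
m,\quad\frac{mj}{j-1},\quad\frac{3j}{j-2},\quad\frac{4j}{j-3},\quad\dots
\]
Reading off $q$ and $\ell$, and dividing by $\P(\Sigma(Z)<a)\sim a\,\E[\Sigma(T)^{-1}]$, gives Table \ref{table}.

Finally, for $n'\ge n$ the ratio $\eps_{n'}(a)/\eps_n(a)$ either equals $1$ or tends to $0$. By \eqref{eq:moment},
\[
\P(f(Z)\ge n',\Sigma(Z)<a)\le C\eps_n(a)\Big/\binom{n'-d}m
\]
with $C$ independent of $n'$. We may therefore sum the limits over $n'\ge n$. This proves the statement for $\{f(Z)\ge n\}$.
\end{proof}

\end{document}
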